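\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rej}{rej}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

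\begin{document}
\title{Modules in composition algebras of wild quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Euclidean quivers, Zhang determined the modules whose classes lie in
Ringel's composition algebra. We solve the generic form of this problem for
all acyclic quivers. The class of a module lies in the composition algebra
over every finite extension of the ground field if and only if there is no
cycle of non-zero extensions among its indecomposable summands. For an
indecomposable module, this means that the module is exceptional.
\end{abstract}

\maketitle

\section{Introduction}
Ringel \cite{R2} attached to a quiver over a finite field its Hall algebra,
which has a basis indexed by the isomorphism classes of modules. The simple
modules generate a subalgebra, the composition algebra. By the work of
Ringel and Green \cite{Gr}, its generic form is the positive part of the
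corresponding quantum group. For a Dynkin quiver the two algebras coincide.
In general the Hall algebra is much larger: Sevenhant and Van den Bergh
\cite{SV2} showed that it belongs to a Borcherds algebra.

It is therefore a basic problem to decide which modules, regarded as
elements of the Hall algebra, lie in the composition algebra. Exceptional
modules do. This goes back to Ringel, and Chen and Xiao \cite{CX} gave an
algorithm expressing their classes through the simple ones. Zhang \cite{Z}
solved the problem for Euclidean quivers over fields with more than three
elements. The class of $M$ lies in the composition algebra exactly when the
regular part of $M$ is a direct sum of modules from non-homogeneous tubes
with non-sincere quasi-dimension vectors. His method depends on the
classification of modules. For wild quivers, to our knowledge, the problem
has remained open, even for indecomposable modules.

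Here we treat all acyclic quivers, and we consider all finite extensions of
the ground field at once, as one does for the generic composition algebra.
We prove (Theorem \ref{main}) that the class of $M$ lies in the composition
algebra over every such extension if and only if the indecomposable summands
of $M$ can be numbered so that $\Ext^1(M_i,M_j)=0$ for $i\leq j$. Over a
single field we obtain the same criterion for thin modules, with no
restriction on the field (Theorem \ref{thin}). We do not settle the
single-field question for arbitrary modules over wild quivers; see Remark
\ref{limit}.

Since wild modules cannot be listed, we need an obstruction that applies to
a module about which nothing is known. It comes from comparing two operators.
On the composition algebra, the Fourier transform of Lusztig \cite{Lu} and
Sevenhant--Van den Bergh \cite{SV1} agrees, after transposition and
rescaling, with the inverse of the antipode studied by Xiao \cite{X}. Hence,
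if the class of $M$ lies in the composition algebra, an exponential sum over
the orbit of $M$ vanishes at every module $N$ with $\Hom(N,M)=0$. Green's
comultiplication reduces the problem to a sum of orthogonal bricks. The orbit
of such a module is the quotient of a reductive group by a torus, and its
cohomology prevents the exponential sum from vanishing generically.

Section 2 fixes notation and recalls what we need about Hall algebras. The
vanishing of the exponential sum is proved in Section 3, and the reduction to
bricks in Section 4. Section 5 contains the main theorem and its proof. In
Section 6 we work over a single field.

In all that follows, $Q$ is a finite quiver without oriented cycles, with
vertex set $I$ and arrows $h\colon s(h)\to t(h)$. A module over a field $F$
means a finite-dimensional representation of $Q$ over $F$, and $M^K$ denotes
its extension of scalars to $K\supseteq F$. We fix a finite field $k$ with
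$q$ elements and characteristic $p$, an algebraic closure $\kb$, and a
non-trivial character $\psi\colon\mathbb{F}_p\to\mathbb{C}^\times$. For a
finite field $K\supseteq k$, put $\psi_K=\psi\circ\Tr_{K/\mathbb{F}_p}$.

\section{Preliminaries}
For modules $N,B$ over a field $F$, the linear map
\begin{equation}\label{std}
\begin{split}
d_{N,B}\colon\bigoplus_{i\in I}\Hom_F(N_i,B_i)&\longrightarrow
\bigoplus_h\Hom_F(N_{s(h)},B_{t(h)}),\\
\varphi&\longmapsto(\varphi_{t(h)}N_h-B_h\varphi_{s(h)})_h
\end{split}
\end{equation}
has kernel $\Hom(N,B)$ and cokernel $\Ext^1(N,B)$. Thus
$\dim\Hom(N,B)-\dim\Ext^1(N,B)=\lr{\dv N,\dv B}$, where
$$\lr{a,b}=\sum_ia_ib_i-\sum_ha_{s(h)}b_{t(h)}.$$
We write $(a,b)=\lr{a,b}+\lr{b,a}$ and $|a|=\sum_ia_i$. The simple module at
$i$ is $S_i$, and its dimension vector is $\alpha_i$. A \emph{brick} is a
module whose endomorphism ring is a division ring. Two bricks are
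\emph{orthogonal} if there is no non-zero map between them in either
direction. An indecomposable module $M$ with $\Ext^1(M,M)=0$ is
\emph{exceptional}. Exceptional modules are bricks \cite[Lemma 4.1]{HR}.

\begin{lemma}\label{her}
Let $X,Y,Z,L$ be modules over $F$.

$(1)$ If $X$ embeds in a power of $Y$ and $\Ext^1(X,Z)\neq0$, then
$\Ext^1(Y,Z)\neq0$.

$(2)$ If $X$ is a quotient of $Y$ and $\Ext^1(Z,X)\neq0$, then
$\Ext^1(Z,Y)\neq0$.

$(3)$ If $L$ is indecomposable and $R'$ is a non-zero direct summand of a
proper submodule $R\subset L$, then $\Ext^1(L/R,R')\neq0$.
\end{lemma}
\begin{proof}
Parts (1) and (2) hold because $\Ext^2=0$. If the group in (3) were zero, the
projection $R\to R'$ would extend to $L$, and $R'$ would be a summand of $L$.
\end{proof}

\begin{definition}
An \emph{$\Ext$-cycle} of $M$ is a sequence $M_1,\dots,M_r$, $r\geq1$, of
indecomposable direct summands of $M$ such that $\Ext^1(M_i,M_{i+1})\neq0$
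for all $i\in\mathbb{Z}/r$. If $M$ has no $\Ext$-cycle, it is called
\emph{$\Ext$-directed}.
\end{definition}

Equivalently, $M$ is $\Ext$-directed if $M=M_1\oplus\dots\oplus M_n$ with
$M_i$ indecomposable and $\Ext^1(M_i,M_j)=0$ for $i\leq j$.

Put $v=\sqrt q$. For $a\in\mathbb{N}^I$, let $\HH(k)_a$ be the space of
complex functions on the isomorphism classes of modules over $k$ of dimension
vector $a$. Let $u_M$ be the characteristic function of the class of $M$, and
put $u_i=u_{S_i}$. The \emph{Hall algebra} is $\HH(k)=\bigoplus_a\HH(k)_a$,
where the product of $f\in\HH(k)_a$ and $g\in\HH(k)_b$ is
$$(f*g)(L)=v^{\lr{a,b}}\sum_{U\subseteq L,\ \dv U=b}f(L/U)\,g(U).$$
The \emph{composition algebra} $\CC(k)$ is the subalgebra generated by the
$u_i$. Omitting the factor $v^{\lr{a,b}}$ does not change this subspace.

Let $F^L_{XY}$ be the number of submodules $U\subseteq L$ with $U\cong Y$ and
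$L/U\cong X$. Define
\begin{equation}\label{cop}
\Delta(u_L)=\sum_{[X],[Y]}v^{\lr{\dv X,\dv Y}}
\frac{|\Aut X|\,|\Aut Y|}{|\Aut L|}F^L_{XY}\,u_X\otimes u_Y .
\end{equation}

\begin{theorem}[Green \cite{Gr}]\label{green}
The map $\Delta$ is an algebra homomorphism when $\HH(k)\otimes\HH(k)$ has
the product
$$(x\otimes y)(x'\otimes y')=v^{(\deg y,\deg x')}(x*x')\otimes(y*y').$$
In particular, as $\Delta(u_i)=u_i\otimes1+1\otimes u_i$, we have
$\Delta(\CC(k))\subseteq\CC(k)\otimes\CC(k)$.
\end{theorem}

The next statement is known (cf.\ \cite{CX,Z}). We include a short proof
using Schofield's weight \cite{Sc} and a result of Reineke \cite{Re}.

\begin{proposition}\label{easy}
If $M$ is an $\Ext$-directed module over $k$, then $u_M\in\CC(k)$.
\end{proposition}
\begin{proof}
If $\Ext^1(X,Y)=0$, then $u_X*u_Y$ is a positive multiple of $u_{X\oplus Y}$.
So we may assume that $M$ is exceptional. Put $e=\dv M$ and
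$\theta(a)=\lr{e,a}-\lr{a,e}$. For a submodule $0\neq U\subsetneq M$ we have
$\Hom(M,U)=0$, $\Hom(U,M)\neq0$ and $\Ext^1(U,M)=0$, so $\theta(\dv U)<0$.
Thus $M$ is $\theta$-stable.

Let $N$ be $\theta$-semistable of dimension vector $e$. Since $\lr{e,e}>0$,
there is a non-zero map $M\to N$, and stability forces it to be bijective.
Hence $u_M$ is the characteristic function of the $\theta$-semistable modules
of dimension vector $e$. By the Harder--Narasimhan recursion \cite{Re}, such
characteristic functions lie in $\CC(k)$.
\end{proof}

\section{Supports of Fourier transforms}
For an $I$-graded vector space $V$ of dimension vector $a$, put
$$E(V)=\bigoplus_h\Hom(V_{s(h)},V_{t(h)}),\qquad n_a=\dim E(V).$$
Elements of $\HH(k)_a$ may be viewed as functions on $E(V)$. If
$\xi=(\xi_h\colon V_{t(h)}\to V_{s(h)})_h$ is a representation of the
opposite quiver on $V$, we set
$$\widehat f(\xi)=\sum_{x\in E(V)}f(x)\,
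\psi_k\Big(\sum_h\tr(x_h\xi_h)\Big).$$
This depends only on the isomorphism class of $\xi$. The dual $DN$ of a
module $N$ is a representation of the opposite quiver, so we get a graded
linear map
$$\Phi\colon\HH(k)\to\HH(k),\qquad
\Phi(f)(N)=v^{-n_a}\widehat f(DN)\quad(f\in\HH(k)_a).$$
Clearly $\Phi(1)=1$ and $\Phi(u_i)=u_i$. The following lemma is a form of the
results of \cite{Lu,SV1}. We check it with our normalization.

\begin{lemma}\label{anti}
For $f,g\in\HH(k)$ we have $\Phi(f*g)=\Phi(g)*\Phi(f)$.
\end{lemma}
\begin{proof}
Let $f,g$ have degrees $a,b$, and put $[a,b]=\sum_ha_{s(h)}b_{t(h)}$. Let $V$
have dimension vector $a+b$, and let $U\subseteq V$ be a graded subspace of
dimension vector $b$. The elements of $E(V)$ preserving $U$ map onto
$E(V/U)\times E(U)$. The kernel is
$\bigoplus_h\Hom(V_{s(h)}/U_{s(h)},U_{t(h)})$, of dimension $[a,b]$. The
character $x\mapsto\psi_k(\sum_h\tr(x_h\xi_h))$ is trivial on this kernel
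exactly when $\xi$ preserves $U$. In that case each trace is the sum of the
traces on $U$ and on $V/U$. Therefore
$$\widehat{f*g}(\xi)=v^{\lr{a,b}+2[a,b]}\sum_U
\widehat f(\xi|_{V/U})\,\widehat g(\xi|_U),$$
where $U$ runs over the $\xi$-stable graded subspaces of dimension vector $b$.

Take $\xi=DN$. These subspaces are the annihilators of the submodules
$W\subseteq N$ of dimension vector $a$, and then $\xi|_U=D(N/W)$ and
$\xi|_{V/U}=DW$. Since $n_{a+b}=n_a+n_b+[a,b]+[b,a]$ and
$\lr{a,b}+[a,b]-[b,a]=\lr{b,a}$, we obtain
$$\Phi(f*g)(N)=v^{\lr{b,a}}\sum_W\Phi(g)(N/W)\,\Phi(f)(W).\qedhere$$
\end{proof}

Put $c(b)=(-1)^{|b|}v^{\lr{b,b}-|b|}$, and define a linear map
$$\mu\colon\HH(k)\otimes\HH(k)\to\HH(k),\qquad
\mu(x\otimes y)=c(\deg y)\;y*\Phi(x)$$
for homogeneous $x,y$. The next identity is the antipode axiom
(cf.\ \cite{X}), with $\Phi$ in the role of the inverse antipode.

\begin{lemma}\label{antipode}
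If $f\in\CC(k)$ is homogeneous of non-zero degree, then $\mu(\Delta(f))=0$.
\end{lemma}
\begin{proof}
Let $x,y$ be homogeneous and $b=\deg y$. Then
$$(x\otimes y)\Delta(u_i)=v^{(b,\alpha_i)}(x*u_i)\otimes y+x\otimes(y*u_i).$$
By Lemma \ref{anti}, $\mu$ sends this element to
$$\big(v^{(b,\alpha_i)}c(b)+c(b+\alpha_i)\big)\;y*u_i*\Phi(x).$$
The coefficient is zero because $\lr{\alpha_i,\alpha_i}=1$. Now $f$ is a sum
of elements $g*u_i$, and $\Delta(g*u_i)=\Delta(g)\Delta(u_i)$ by Theorem
\ref{green}.
\end{proof}

This gives the obstruction on which the paper rests.

\begin{theorem}\label{support}
Let $M\neq0$ be a module over $k$ with $u_M\in\CC(k)$. Then
$\Phi(u_M)(N)=0$ for every module $N$ with $\Hom(N,M)=0$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{antipode} to $u_M$ and use \eqref{cop}. The term with $Y=0$
is $\Phi(u_M)$. Hence $\Phi(u_M)$ is a linear combination of products
$u_Y*\Phi(u_X)$ in which $Y$ is a non-zero submodule of $M$. Such a product
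vanishes at $N$ unless $N$ has a quotient isomorphic to $Y$. In that case
$\Hom(N,M)\neq0$.
\end{proof}

\section{Cycles of bricks}
In this section the field $F$ is arbitrary.

\begin{definition}\label{adm}
A class $\GG$ of modules over $F$, closed under isomorphism, is
\emph{admissible} if the following hold for all $M\in\GG$ and $X\subseteq M$.

(a) If $M/U\cong M/X$ for every submodule $U\cong X$, then $M/X\in\GG$.

(b) If $U\cong X$ for every submodule $U$ with $M/U\cong M/X$, then
$X\in\GG$.
\end{definition}

\begin{lemma}\label{admC}
The modules $M$ over $k$ with $u_M\in\CC(k)$ form an admissible class.
\end{lemma}
\begin{proof}
In case (a), evaluate the second factor of
$\Delta(u_M)\in\CC(k)\otimes\CC(k)$ at $X$. The result lies in $\CC(k)$, and
by \eqref{cop} it is a positive multiple of $u_{M/X}$. In case (b), evaluate
the first factor at $M/X$.
\end{proof}

For a module $J$, let $\rej_JM$ be the intersection of the kernels of all
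maps $M\to J$. This construction commutes with direct sums, and $M/\rej_JM$
embeds in a power of $J$.

\begin{lemma}\label{ops}
Let $\GG$ be admissible and $M\in\GG$.

$(1)$ For every module $J$, we have $\rej_JM\in\GG$.

$(2)$ If $tM$ is the torsion part of $M$ for some torsion pair, then $tM$ and
$M/tM$ belong to $\GG$.
\end{lemma}
\begin{proof}
(1) If $M/U\cong M/\rej_JM$, then $M/U$ embeds in a power of $J$, so
$U\supseteq\rej_JM$. Equality follows by comparing dimensions.

(2) If $U\cong tM$, then $U\subseteq tM$. If $M/U\cong M/tM$, then
$U\supseteq tM$. In both cases $U=tM$.
\end{proof}

Let $Z=B_1\oplus\dots\oplus B_r$ be a sum of pairwise orthogonal bricks. The
modules having a filtration with factors among the $B_i$ form an exact
abelian subcategory $\mathcal{W}(Z)$, whose simple objects are the $B_i$
\cite[1.2]{R1}. Let $\mathcal{T}(Z)$ be the smallest torsion class containing
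$Z$. It consists of the modules filtered by quotients of the $B_i$. Dually,
the smallest torsion-free class $\mathcal{F}(Z)$ containing $Z$ consists of
the modules filtered by submodules of the $B_i$. We recall a standard fact.

\begin{lemma}\label{wide}
We have $\mathcal{T}(Z)\cap\mathcal{F}(Z)\subseteq\mathcal{W}(Z)$.
\end{lemma}
\begin{proof}
We first show, by induction on $\dim L$, that a non-zero map
$\varphi\colon B_i\to L$ with $L\in\mathcal{F}(Z)$ is injective and has
cokernel in $\mathcal{F}(Z)$. Choose $L'\subsetneq L$ such that $L/L'$ embeds
in some $B_j$. If the composite $B_i\to B_j$ is non-zero, it is invertible,
and $L=\varphi(B_i)\oplus L'$. Otherwise $\varphi$ maps into $L'$. It is then
injective by induction, and its cokernel is an extension of $L/L'$ by
$L'/\varphi(B_i)\in\mathcal{F}(Z)$.

A non-zero $L\in\mathcal{T}(Z)\cap\mathcal{F}(Z)$ receives a non-zero map
from some $B_i$. This map is injective, and its cokernel lies in
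$\mathcal{T}(Z)\cap\mathcal{F}(Z)$ again. Induction on $\dim L$ ends the
proof.
\end{proof}

We call $Z$ a \emph{cycle of bricks} if, in addition,
$\Ext^1(B_i,B_{i+1})\neq0$ for all $i\in\mathbb{Z}/r$. For $r=1$ this is a
brick with a self-extension. The aim of this section is the following
reduction.

\begin{theorem}\label{red}
If an admissible class $\GG$ contains a module with an $\Ext$-cycle, then it
contains a cycle of bricks.
\end{theorem}
\begin{proof}
Choose $M\in\GG$ of minimal dimension among the modules with an $\Ext$-cycle.

\smallskip
\emph{Step 1: every indecomposable summand $L$ of $M$ is a brick.} We adapt
the classical argument of Happel and Ringel \cite{HR}, in the form given in
\cite[\S2]{CB}. Suppose that $L$ is not a brick. Among its non-zero
non-invertible endomorphisms, choose one whose image $J$ has minimal
dimension. Every non-zero map $J\to L$ is injective, as one sees by composing
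it with $L\twoheadrightarrow J$. Consequently every map $L\to J$ vanishes on
$J$. Otherwise its restriction to $J$ would be bijective, and $J$ would be a
summand of $L$.

Thus $R=\rej_JL$ satisfies $J\subseteq R\subsetneq L$. Choose an
indecomposable summand $R'$ of $R$ on which $J$ has a non-zero projection.
This projection is injective. By Lemma \ref{her}(3) we have
$\Ext^1(L/R,R')\neq0$. Since $L/R$ embeds in a power of $J$, and hence of
$R'$, Lemma \ref{her}(1) gives $\Ext^1(R',R')\neq0$. So the proper submodule
$\rej_JM$ of $M$ has an $\Ext$-cycle of length one. It belongs to $\GG$ by
Lemma \ref{ops}, which contradicts the choice of $M$.

\smallskip
\emph{Step 2: the members of a shortest $\Ext$-cycle $B_1,\dots,B_r$ of $M$
are pairwise orthogonal.} We may assume $r\geq2$. Since the cycle is
shortest,
\begin{equation}\label{chord}
\Ext^1(B_i,B_j)=0\quad\text{unless }j\equiv i+1 \pmod r.
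\end{equation}
Suppose that there is a non-zero map between two different members. After a
cyclic renumbering it is a map $B_a\to B_r$ with $a<r$. Let $J$ be its image.
If $J=B_r$, then Lemma \ref{her}(2) gives $\Ext^1(B_{r-1},B_a)\neq0$,
contrary to \eqref{chord}. So $J$ is a proper submodule of the brick $B_r$,
and $\Hom(B_r,J)=0$.

Let $i<r$ be the largest index with $\Hom(B_i,J)\neq0$, and put
$R=\rej_JB_i\subsetneq B_i$. The module $B_i/R$ embeds in a power of $B_r$.
By \eqref{chord} we have $\Ext^1(B_r,B_{i+1})=0$, and so
$\Ext^1(B_i/R,B_{i+1})=0$. As $\Ext^1(B_i,B_{i+1})\neq0$, some indecomposable
summand $R'$ of $R$ satisfies $\Ext^1(R',B_{i+1})\neq0$. Parts (3) and (1) of
Lemma \ref{her} give $\Ext^1(B_r,R')\neq0$. Finally, $\rej_JB_j=B_j$ for
$i<j\leq r$. Hence $R',B_{i+1},\dots,B_r$ is an $\Ext$-cycle of the proper
submodule $\rej_JM\in\GG$, again a contradiction.

\smallskip
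\emph{Step 3: the cycle of bricks $Z=B_1\oplus\dots\oplus B_r$ belongs to
$\GG$.} Write $M=Z\oplus X$. The torsion part of $M$ for the torsion class
$\mathcal{T}(Z)$ has $Z$ as a summand. By Lemma \ref{ops}(2) and minimality,
it equals $M$. The same argument for the torsion-free quotient gives
$M\in\mathcal{F}(Z)$. By Lemma \ref{wide}, $M$ and $X$ lie in
$\mathcal{W}(Z)$.

Let $U\subseteq M$ be isomorphic to $X$, and put $Y=M/U$. Then
$Y\in\mathcal{W}(Z)$, and its composition factors in this category are
$B_1,\dots,B_r$, each occurring once. Since
$\dim\Hom(M,B_i)>\dim\Hom(U,B_i)$, we have $\Hom(Y,B_i)\neq0$ for every $i$.
So $Y$ maps onto $Z$, and therefore $Y\cong Z$. By Definition \ref{adm}(a),
$Z\in\GG$.
\end{proof}

\section{Modules in composition algebras, I}
We can now formulate our main result.

\begin{theorem}\label{main}
For a module $M$ over $k$, the following conditions are equivalent.

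$(1)$ $M$ is $\Ext$-directed.

$(2)$ $u_{M^K}\in\CC(K)$ for every finite extension $K$ of $k$.

$(3)$ There is a finite extension $K_0$ of $k$ such that $u_{M^K}\in\CC(K)$
for every finite extension $K$ of $K_0$.
\end{theorem}

The proof needs some facts about a cycle of bricks
$Z=B_1\oplus\dots\oplus B_r$ over $\kb$. Let $\beta=\dv Z$. Let
$E=\bigoplus_h\mathrm{Mat}_{\beta_{t(h)}\times\beta_{s(h)}}$, an affine space
of dimension $n=n_\beta$, on which $G=\prod_i\mathrm{GL}_{\beta_i}$ acts. We
write $N_y$ for the module given by $y\in E$, and we put
$$x\cdot y=\sum_h\tr(x_hy_h^{\mathsf T})\qquad(x,y\in E).$$
Choose a block diagonal point $z\in E(\kb)$ representing
$B_1\oplus\dots\oplus B_r$. It is defined over a finite field
$K_0\supseteq k$. Its stabilizer is the unit group of $\End Z=\kb^{\,r}$,
which is a torus $T$ of dimension $r$ inside the diagonal torus $T_0$ of $G$.
The orbit $O\cong G/T$ of $z$ is a smooth affine variety. Put $d=\dim O$.

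\begin{lemma}\label{generic}
We have $\Hom(N_y,Z)=0$ for all $y$ in a dense open subset of $E$.
\end{lemma}
\begin{proof}
Fix $i$, and write $d_y$ for the map $d_{N_y,B_i}$ of \eqref{std}.
Injectivity of $d_y$ is an open condition, so it suffices to find one $y$ for
which it holds. The kernel of $d_z$ is spanned by the projection
$\pi\colon Z\to B_i$. Choose $\eta\in E(\kb)$ whose only non-zero blocks go
from $B_{i-1}$ to $B_i$ and represent a non-zero class in
$\Ext^1(B_{i-1},B_i)$. Then
$$d_{z+t\eta}=d_z+tD,\qquad D(\varphi)=(\varphi_{t(h)}\eta_h)_h,$$
and $D(\pi)$ does not lie in the image of $d_z$.

Let $W$ be a complement of $\kb\pi$ in the domain of $d_z$. The linear map
which is $d_z+tD$ on $W$ and sends $\pi$ to $D(\pi)$ is injective for $t=0$,
hence for almost all $t$. Since $d_{z+t\eta}(\pi)=tD(\pi)$, the map
$d_{z+t\eta}$ is injective for almost all $t$.
\end{proof}

Fix a prime $\ell\neq p$ and an isomorphism $\Ql\cong\mathbb{C}$. All
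cohomology groups below are taken over $\kb$.

\begin{lemma}\label{middle}
We have $H^d_c(O,\Ql)\neq0$.
\end{lemma}
\begin{proof}
Put $\nu=\sum_i\binom{\beta_i}{2}$ and $e=|\beta|-r$, so that $d=2\nu+e$. The
variety $G/T_0$ is a locally trivial fibration over the flag variety of $G$
with fibre $\mathbb{A}^\nu$. Hence $H^a_c(G/T_0)$ is zero for $a<2\nu$ and is
one-dimensional for $a=2\nu$.

The map $G/T\to G/T_0$ is a torsor under the torus $T_0/T$ of dimension $e$.
The group $H^b_c(T_0/T)$ is zero for $b<e$ and is one-dimensional for $b=e$.
In the Leray spectral sequence
$$E_2^{a,b}=H^a_c(G/T_0)\otimes H^b_c(T_0/T)\Longrightarrow H_c^{a+b}(O),$$
the non-zero term $E_2^{2\nu,e}$ is thus a corner, and it survives.
\end{proof}

\begin{proposition}\label{nonzero}
There is a dense open subset $\Omega\subseteq E$ with the following property.
If $K_1$ is a finite extension of $K_0$ and $y\in\Omega(K_1)$, then for some
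finite extension $K$ of $K_1$ we have
$$\sum_{x\in O(K)}\psi_K(x\cdot y)\neq0.$$
\end{proposition}
\begin{proof}
The inclusion $\iota\colon O\to E$ is an affine immersion, so $\iota_!\Ql[d]$
is a perverse sheaf \cite[4.1.3]{BBD}. The Fourier--Deligne transform
preserves perversity \cite[1.3.2.3]{La}. Let $P$ be the transform of
$\iota_!\Ql[d]$, where $E$ is identified with its dual by the form
$x\cdot y$. By proper base change, the stalks of its cohomology sheaves are
\begin{equation}\label{stalk}
\mathcal{H}^j(P)_y=H_c^{j+n+d}\big(O,\mathcal{L}_\psi(x\cdot y)\big),
\end{equation}
where $\mathcal{L}_\psi$ is the Artin--Schreier sheaf.

As $P$ is perverse, there is a dense open subset $\Omega$, defined over
$K_0$, on which $P=\mathcal{V}[n]$ for a lisse sheaf $\mathcal{V}$. We claim
that $\mathcal{V}\neq0$. Otherwise $P$ is a perverse sheaf on a variety of
dimension at most $n-1$, and so $\mathcal{H}^j(P)=0$ for $j\leq-n$. But
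\eqref{stalk} and Lemma \ref{middle} give
$\mathcal{H}^{-n}(P)_0=H^d_c(O,\Ql)\neq0$.

Let $y\in\Omega(K_1)$. By \eqref{stalk}, the cohomology
$H^*_c(O,\mathcal{L}_\psi(x\cdot y))$ is non-zero and concentrated in degree
$d$. Let $\lambda_1,\dots,\lambda_\rho\neq0$, with $\rho\geq1$, be the
eigenvalues of the Frobenius of $K_1$ on it. If $[K:K_1]=m$, the trace formula
\cite{De} shows that our sum is
$(-1)^d(\lambda_1^m+\dots+\lambda_\rho^m)$. By Newton's identities, these
power sums cannot vanish for all $m=1,\dots,\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (1) holds, and write $M=M_1\oplus\dots\oplus M_m$ with
$\Ext^1(M_i,M_j)=0$ for $i\leq j$. The same vanishing holds for the modules
$M_i^K$, so $M^K$ is $\Ext$-directed. Proposition \ref{easy} gives (2).
Clearly (2) implies (3).

Assume (3), and suppose that $M$ has an $\Ext$-cycle $M_1,\dots,M_r$. The
Galois group of $\kb/k$ acts transitively on the isomorphism classes of
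indecomposable summands of each $M_i^{\kb}$. Hence every such summand $X$ has
$\Ext^1(X,Y)\neq0$ for some indecomposable summand $Y$ of $M_{i+1}^{\kb}$.
There are only finitely many classes, so $M^{\kb}$ has an $\Ext$-cycle.

Let $\GG$ be the class of modules over $\kb$ of the form $L^{\kb}$, where $L$
is a module over a finite field $K'\supseteq k$ such that $u_{L^K}\in\CC(K)$
for all finite $K\supseteq K'$. By (3), $M^{\kb}\in\GG$. We check that $\GG$
is admissible. Let $X\subseteq L^{\kb}$ satisfy the hypothesis of (a) or (b)
in Definition \ref{adm}. After enlarging $K'$, we have $X=X_0^{\kb}$ for a
submodule $X_0\subseteq L$. By the Noether--Deuring theorem, modules over $K$
are isomorphic if they become so over $\kb$. Thus $X_0^K\subseteq L^K$
satisfies the same hypothesis for every $K\supseteq K'$, and Lemma \ref{admC}
applies over each $K$.

By Theorem \ref{red}, $\GG$ contains a cycle of bricks $Z$. We use the
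notation introduced above for $Z$. Enlarging $K_0$, we may assume that
$u_{N_z^K}\in\CC(K)$ for all finite $K\supseteq K_0$. Choose a point $y$ in
both of the open sets of Lemma \ref{generic} and Proposition \ref{nonzero},
and a finite field $K_1\supseteq K_0$ over which it is defined. Let $K$ be
given by Proposition \ref{nonzero}.

The points of $E(K)$ representing $N_z^K$ form the set $O(K)$, again by the
Noether--Deuring theorem. The dual of $N_y$ is given by the transposed
matrices. So, in the Hall algebra over $K$,
$$\Phi(u_{N_z^K})(N_y^K)=|K|^{-n/2}\sum_{x\in O(K)}\psi_K(x\cdot y)\neq0.$$
On the other hand $\Hom(N_y^K,N_z^K)=0$. This contradicts Theorem
\ref{support}.
\end{proof}

\begin{corollary}
An indecomposable module $M$ over $k$ is exceptional if and only if
$u_{M^K}\in\CC(K)$ for every finite extension $K$ of $k$.
\end{corollary}

The next example shows that one has to take the boundary of an orbit into
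account, as we did through the sheaf $\iota_!\Ql$.

\begin{example}
Let $Q$ have five sources, each joined by one arrow to a common sink. Let $B$
be the module given by $k^2$ and five lines $L_1=L_2=L_3$, $L_4$, $L_5$, where
$L_1,L_4,L_5$ are distinct. It is a brick with $\dim\Ext^1(B,B)=2$. It has an
exceptional submodule $X$ and an exceptional quotient $Y=B/X$ of dimension
vectors $(1;1,1,1,0,0)$ and $(1;0,0,0,1,1)$. These bricks are orthogonal,
with $\dim\Ext^1(Y,X)=1$ and $\dim\Ext^1(X,Y)=2$. Hence
$$u_B+u_{X\oplus Y}=v\,u_Y*u_X$$
lies in the composition algebra over every finite field. By Theorem
\ref{main}, neither of the two terms on the left has this property.
\end{example}

\section{Modules in composition algebras, II}
Sections 3 and 4 did not require any extension of the field. A module $M$ is
\emph{thin} if $\dim M_i\leq1$ for all $i\in I$. For such modules Section 5
can be replaced by a congruence.

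\begin{theorem}\label{thin}
Let $M$ be a thin module over the finite field $k$. Then $u_M\in\CC(k)$ if
and only if $M$ is $\Ext$-directed.
\end{theorem}
\begin{proof}
One direction is Proposition \ref{easy}. For the other, note that the thin
modules $L$ with $u_L\in\CC(k)$ form an admissible class by Lemma \ref{admC}.
By Theorem \ref{red}, it suffices to show that $u_Z\notin\CC(k)$ for a thin
cycle of bricks $Z=B_1\oplus\dots\oplus B_r$. We may replace $Q$ by the full
subquiver on the support of $Z$.

The orbit of $Z$ has $(q-1)^{|I|-r}$ points over $k$. A sum of that many
$p$-th roots of unity is non-zero modulo $1-e^{2\pi\sqrt{-1}/p}$. So
$\Phi(u_Z)(N)\neq0$ for every $N$ with $\dv N=\dv Z$. By Theorem
\ref{support}, it remains to find such an $N$ with $\Hom(N,Z)=0$.

Given a non-zero map $\varphi\colon N\to B_i$, put
$W=\{j\in I\mid\varphi_j\neq0\}$. If an arrow acts non-trivially on both $N$
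and $B_i$, then either both of its ends lie in $W$ or neither does. We
distinguish two cases.

Suppose that $r\geq2$, or that $r=1$ and some arrow acts as zero on $B_1$.
Let all arrows act on $N$ as $1$. Since $B_i$ is indecomposable,
$W=\supp B_i$. There is an arrow $h$ with $t(h)\in\supp B_i$ which acts as
zero on $B_i$. Indeed, for $r\geq2$ the condition $\Ext^1(B_{i-1},B_i)\neq0$
provides an arrow from $\supp B_{i-1}$ to $\supp B_i$. Then
$\varphi_{t(h)}N_h\neq0=(B_i)_h\varphi_{s(h)}$, a contradiction.

Suppose now that $r=1$ and no arrow acts as zero on $B_1$. Since
$\Ext^1(B_1,B_1)\neq0$, the connected quiver $Q$ is not a tree. Choose an
arrow $h$ whose removal leaves it connected, and obtain $N$ from $B_1$ by
letting $h$ act as zero. Then $W=I$, and
$\varphi_{t(h)}N_h=0\neq(B_1)_h\varphi_{s(h)}$, a contradiction again.
\end{proof}

\begin{remark}\label{limit}
For a general module over a fixed field $k$, Theorems \ref{support} and
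\ref{red} reduce the problem to a cycle of bricks $Z$ over $k$. What is
missing is a module $N$ over $k$ itself with $\Hom(N,Z)=0$ and
$\Phi(u_Z)(N)\neq0$. Proposition \ref{nonzero} supplies one only after a
finite extension, and we do not know whether that extension can always be
avoided.
\end{remark}

\end{document}
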